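\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\hG}{\widehat{GTE}}
\newcommand{\cT}{\mathcal{T}}

\title{Price Experimentation and Second Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A standard A/B test of a price change can report the wrong sign for the effect on profit, because treated and control units compete in one market. We ask whether any experiment can avoid this while keeping the statistical power of a large market. We study finite markets with $n$ unique listings and arbitrarily heterogeneous, nonstationary logit customers. If the platform observes only bookings, the answer is no. Every design, even one that adaptively personalizes prices and menus, needs in the worst case order $(\delta\log n)^{-2}$ selling seasons to learn the sign of the effect of a price change of size $\delta$. Randomizing whole seasons needs order $\delta^{-2}$, so switchbacks are optimal up to logarithms. If the platform also records each buyer's \emph{second choice}, the answer is yes. We construct an estimator for listing-side experiments that is exactly unbiased in every market and learns the sign in a bounded number of seasons. It uses no baseline, no clusters and no fitted demand model. Under the usual large-market scaling, one season suffices, at any treatment fraction and any market balance.
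\end{abstract}

\section{Introduction}

This paper studies what a platform must observe in order to learn, from an experiment, whether a market-wide price change would raise its profit.

Consider a lodging platform that raises the price of a random half of its listings. Some of the bookings that these listings lose simply move to control listings. Some of the vacated nights go to later guests, who then leave other nights vacant. A comparison of the two groups does not account for these movements, and so it misses the \emph{global treatment effect} ($GTE$) of raising every price. \citet{JPW} show that this interference can reverse the sign of the estimated effect on profit. They correct the bias when the split is even and the market is stationary, so that past demand can serve as a baseline. They ask for a correction that works at any split, and for an analysis of variance.

Behind these questions is one that runs through the literature on marketplace experiments. Randomizing individual units is precise but biased. Randomizing the whole market over time, as in a switchback, is unbiased but is exposed to every shock to aggregate demand. Is there an experiment that has both advantages, in a market whose substitution patterns are unknown? We show that the answer depends on whether the platform sees what its buyers would otherwise have booked.

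We begin in Section \ref{sec:model} with a finite market in which customers arrive in sequence and book from $n$ unique listings. Each customer has her own logit preferences, and the market may change arbitrarily from one selling season to the next. The price change has size $\delta$. We take $\delta^2n$ to be at least a constant, which is the regime in which an A/B test without interference has power.

In Section \ref{sec:lower} we prove that the change of sign cannot be designed away. For every experiment that observes only bookings over $T$ seasons, there are markets with a sizable $GTE$ in which the estimated sign is wrong with probability at least $1/2-O(\delta\sqrt T\log n)$. The theorem covers listing-side, customer-side, two-sided, clustered and split-market designs, all adaptive combinations of them, and all estimators. A switchback matches the bound up to the logarithm.

In Section \ref{sec:upper} we show that one more observation per booking removes the obstacle. Second choices link the bookings into chains of displacement, and the end of a chain reveals exactly how much profit a listing added to the market. We compare these additions between treated and control listings. With a randomly drawn treatment fraction, the resulting estimator is unbiased for the $GTE$ in every market, and its variance stays bounded as $\delta$ shrinks. The number of seasons needed to learn the sign falls from about $\delta^{-2}$ to a constant.

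In Section \ref{sec:twosided} we specialize to the scaling of the two-sided market model of \citet{JLLW}, allowing any unobserved heterogeneity. There, for every fixed treatment fraction, one season gives bias $O(\delta)$ and variance of the same order as in an A/B test without interference. Section \ref{sec:conclusion} concludes, and the longer proofs are in the appendices.

\section{Related Work}

\citet{JLLW} show that listing-side randomization (LR) and customer-side randomization (CR) become unbiased at opposite extremes of market balance. \citet{JM} extend this to finite first-come, first-served markets like ours. At intermediate balance, two-sided randomization reduces the bias but does not remove it \citep{JLLW,Bajari,CS}. Other remedies include clustering \citep{Holtz}, switchbacks \citep{Bojinov}, and isolated submarkets \citep{Liu}, which alter the thickness of the market \citep{Shen}. \citet{Farias} obtain second-order bias from a long trajectory of a stationary system.

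Several papers prove limits on estimation under network or weakly restricted interference \citep{BA,Yu,KHS,DL}. Our lower bound is of a different kind. The interference is generated by utility-maximizing customers, and the experimenter can do much more than assign treatments: it can adaptively cut any link between a customer and a listing. To our knowledge, no earlier result rules out all such designs.

Closest to our estimator are methods that credit each unit with its effect on the rest of a \emph{centralized} market. \citet{BDL} use the shadow prices of a matching program with known values. \citet{Munro} and \citet{AR} use reports to a known mechanism, and \citet{MKW} use price perturbations, in large markets that clear through finitely many prices or cutoffs. \citet{BE} interpret two-stage least squares through cascades of displaced applicants. In our setting the customers choose for themselves, their preferences are unknown, every good is sold at most once, and unbiasedness is exact at every market size.

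Several of our ingredients are known. Second choices are an established source of information on substitution \citep{BLP,CM}. Chains of displacement appear in matching theory \citep{BRR} and in sample-path gradients for inventory problems \citep{MvR}. Subtracting a leave-one-out outcome is the ``difference reward'' of \citet{WT}. The derivative identity in Proposition \ref{pr:mean} goes back to \citet{Owen}; see \citet{HLW} for its role under interference. Arcsine weights were used in fingerprinting by \citet{Tardos}. Our lower bound borrows a step from the van Trees inequality \citep{GL}, and its layered construction resembles the mix cascades of \citet{Chaum}.

\section{General Model Formulation}\label{sec:model}

\subsection{Market Model and Estimand}

A \emph{market} consists of $n$ listings, each of which can be booked once, and a finite sequence of customers. Customer $i$ obtains utility $\log w_{ij}(p)+\epsilon_{ij}$ from listing $j$ at price $p$, and $\epsilon_{i0}$ from the outside option. The shocks $\epsilon$ are independent standard Gumbel variables. Each customer takes the best of the outside option and the unbooked listings shown to her. The weights $w_{ij}(p)\geq0$ are unknown to the platform. Our only standing assumption bounds their sensitivity to price.

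\begin{assumption}\label{as:beta}
There is $\beta>0$ such that $e^{-\beta t}w_{ij}(p)\leq w_{ij}(p+t)\leq w_{ij}(p)$ for all $i,j$ and all $p,t\geq0$.
\end{assumption}

Weights may be zero or arbitrarily large, and they may vary freely along the sequence of customers. Random arrivals, random coefficients and consideration sets are covered by conditioning on them.

The control price is $p_0$ and the treatment price is $p_1=p_0+\delta$. We choose the unit of money so that the margin at $p_0$ is one, and we assume $0<\delta\leq1$. An assignment $z\in\{0,1\}^n$ gives listing $j$ the price $p_{z_j}$ and the margin $r_j=1+\delta z_j$. Let $\Pi(z)$ be the realized profit when every customer sees all unbooked listings at these prices. Our estimand is the effect on profit per listing and per unit of price:
\[
GTE:=\frac{\E[\Pi(\mathbf 1)-\Pi(\mathbf 0)]}{\delta n}.
\]
For smooth weights, its limit as $\delta\to0$ is the marginal profit studied by \citet{JPW}.

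An experiment lasts for $T$ \emph{seasons}. Each season has its own market, with $n$ fresh listings and independent shocks. The markets of different seasons need not be related. For $T>1$, $GTE$ denotes the average over the seasons.

\subsection{Experiment: Design, Data, and Estimator}

In a \emph{booking-based experiment}, the platform decides, before each customer arrives, which unbooked listings to show her and at what prices. The prices need not be $p_0$ or $p_1$. The decision may depend on a random seed and on what every earlier customer booked, in this season or in previous ones. At the end, the platform computes an estimate $\hG$ from the same information.

A simple example is the switchback. In each season it draws a fair bit $A$, charges $p_A$ throughout, and records $2(2A-1)/(\delta n)$ times the profit. The average of these records is unbiased. Since profit is at most $2n$,
\begin{equation}\label{eq:switch}
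\Var\big(\hG_{\mathrm{switchback}}\big)\leq\frac{16}{\delta^2T}.
\end{equation}
Without interference, an A/B test would have variance $O(1/(\delta^2nT))$, which is smaller by a factor of $n$.

We will also consider richer data. The \emph{second choice} of a customer who books is the best remaining option on the menu she saw. It is either another listing or the outside option. A platform can collect it by asking for a backup at checkout. The question concerns no hypothetical price, and nothing is asked of customers who do not book.

\section{Change of Sign under Every Design}\label{sec:lower}

Our first main result is that, in the worst case, bookings cannot recover the lost factor of $n$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that the following holds whenever $\beta\geq8$, $\delta^2n\geq100$ and $T\geq1$. For every booking-based experiment, there is a sequence of $T$ markets satisfying Assumption \ref{as:beta} for which $|GTE|\geq1/2$ and
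\[
\Prob\big(\hG\cdot GTE\leq0\big)\;\geq\;\frac12-C\,\delta\sqrt T\log n .
\]
\end{theorem}

For example, let $\delta=n^{-1/3}$. An A/B test without interference would find the sign in one season with probability tending to one. With interference, no design is asymptotically better than a coin toss, even after $\sqrt n$ seasons.

The proof is in Appendix \ref{app:lower}; here is the intuition. The price increase frees about $\delta n$ listings. Each is taken by a later customer, who thereby frees the listing she would otherwise have booked, and so on for about $\log n$ steps. The increase is profitable if the last vacancy in each chain is filled, and unprofitable if it stays empty. Other vacancies, unrelated to price, enter at every step, and the share of them that is eventually filled varies from season to season. The platform sees which of the last vacancies are filled, but it does not see which ones the price increase created.

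The platform can try to track vacancies by keeping groups of listings and customers apart. But it does not know which two listings a customer is comparing, so a partition cuts a constant share of the chains at each step. The main work in the proof is to show that every adaptive use of prices and menus suffers a similar geometric loss.

\section{Debiasing with Second Choices}\label{sec:upper}

\subsection{Chains of Displacement}

Fix the prices and the shocks. Draw an arrow from each booked listing to the second choice of its buyer, whenever that choice is a listing. An arrow points to a listing that is booked later or never, so the arrows form a forest. The \emph{chain} of $j$ is the sequence of listings obtained by starting at $j$ and following the arrows. Let $j^*$ be its last listing, and let $\cT_j$ be the set of listings in the tree that contains $j$. Define
\[
M_j:=\begin{cases} r_j & \text{if $j^*$ is booked (so its buyer's second choice is the outside option),}\\
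r_j-r_{j^*} & \text{if $j^*$ is unbooked.}\end{cases}
\]
Thus $|M_j|\leq2$, and $M_j=0$ if $j$ itself is unbooked. One backward pass over the bookings computes all the $M_j$. We write $\Pi^{-j}$ for the profit when listing $j$ is absent.

\begin{lemma}\label{lem:chain}
Suppose that listing $j$ is withdrawn at a moment when it is still unbooked. Then the buyer of each listing on the chain of $j$ switches to her second choice, and no other booking changes. Consequently $\Pi-\Pi^{-j}=M_j$, and every $k\notin\cT_j$ keeps its chain and its value $M_k$.
\end{lemma}

\begin{proof}
Compare the two runs customer by customer. By induction, the new set of unbooked listings is the old set with at most one listing missing, initially $j$. A customer who did not book the missing listing acts as before. The customer who did book it takes her second choice. That listing becomes the missing one, or, if she takes the outside option, the two sets agree from then on. So if $j$ was booked, the set of booked listings loses $j$, and it gains $j^*$ when $j^*$ was unbooked. This gives $\Pi-\Pi^{-j}=M_j$. If $k\notin\cT_j$, no listing on the chain of $k$ is ever missing or changes hands, so the buyers on that chain keep their first and second choices.
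\end{proof}

The counterfactual profit $\Pi^{-j}$ is therefore observed, for every $j$ at once. It does not depend on the price of $j$, and it contains all of the season's demand shocks. It can play the role of a baseline without any stationarity.

\subsection{Estimator and Bias}

Run an ordinary LR experiment, with independent assignments $Z_j\sim\mathrm{Bernoulli}(q)$, and set
\begin{equation}\label{eq:est}
\hG_q:=\frac1{\delta n}\sum_{j=1}^n\psi_jM_j,\qquad \psi_j:=\frac{Z_j}q-\frac{1-Z_j}{1-q}.
\end{equation}
This is the canonical estimator, with the profit that a listing earns replaced by the profit that it adds. Let $f(q):=\E[\Pi(Z)]$, which is a polynomial in $q$. For a function $F$ of the assignment, write $\partial_jF:=F|_{z_j=1}-F|_{z_j=0}$.

\begin{proposition}\label{pr:mean}
For every $q\in(0,1)$ we have $\E[\hG_q]=f'(q)/(\delta n)$, and hence $\int_0^1\E[\hG_q]\,dq=GTE$. If the weights are continuously differentiable, then $\E[\hG_q]-GTE\to0$ as $\delta\to0$, for every $q$.
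\end{proposition}

\begin{proof}
Conditioning on everything except $Z_j$ gives $\E[\psi_jF]=\E[\partial_jF]$. Since $\partial_j\Pi^{-j}=0$, Lemma \ref{lem:chain} gives $\E[\psi_jM_j]=\E[\partial_j\Pi]$. Expected profit is affine in the treatment probability of each listing $j$, with slope $\E[\partial_j\Pi]$, so these terms sum to $f'(q)$. The integral identity follows from $f(1)-f(0)=\delta n\,GTE$. For the last claim, expected profit is then a continuously differentiable function of the price vector. Both $\E[\hG_q]$ and $GTE$ converge to the average of its $n$ partial derivatives at $(p_0,\dots,p_0)$.
\end{proof}

So the local bias, in the sense of \citet{JPW}, is zero at every treatment fraction. To remove the bias for a finite price change, we randomize the fraction. In each season, draw $q$ independently from the arcsine density $1/(\pi\sqrt{q(1-q)})$, run the LR experiment, and record $\pi\sqrt{q(1-q)}\,\hG_q$. Let $\hG^*$ be the average of these records.

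\begin{theorem}\label{thm:upper}
For every sequence of $T$ markets satisfying Assumption \ref{as:beta},
\[
\E\big[\hG^*\big]=GTE,\qquad
\Var\big(\hG^*\big)\leq\frac{\pi^2}{T}\left(\frac{(1+12\beta)^2}{4}+\frac{4}{\delta^2n}\right).
\]
\end{theorem}

The proof is in Appendix \ref{app:upper}. The second term is the usual noise of an A/B test. The first term is the cost of interference, and it does not grow as $\delta$ shrinks, in contrast with \eqref{eq:switch}. This holds even when the chains are long and all merge into one tree. Roughly, two terms of \eqref{eq:est} reinforce each other only when both of the prices involved matter, and each price matters with probability $O(\delta)$. Logit choice is used only for the variance. The proof of unbiasedness applies to any random utility model in which the utility of a listing does not depend on the other listings' prices.

We can now compare the two kinds of data on the same class of markets. Say that an experiment \emph{finds the sign} if $\Prob(\hG\cdot GTE>0)\geq0.95$ for every sequence of markets that satisfies Assumption \ref{as:beta} and has $|GTE|\geq1/2$.

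\begin{corollary}
Let $\beta\geq8$ and $\delta^2n\geq100$. The least number of seasons in which a booking-based experiment finds the sign lies between $C_1(\delta\log n)^{-2}$ and $C_2\delta^{-2}$, for absolute constants $C_1,C_2>0$. With second choices, a number of seasons that depends only on $\beta$ suffices.
\end{corollary}

\begin{proof}
The lower bound follows from Theorem \ref{thm:lower}. The upper bounds follow from Chebyshev's inequality, applied to \eqref{eq:switch} and to Theorem \ref{thm:upper}.
\end{proof}

\section{A Two-Sided Market Model}\label{sec:twosided}

In the large-market scaling of \citet{JLLW}, the number of customers and the value of the outside option both grow in proportion to the number of listings. We keep these two features and impose no other structure.

\begin{assumption}\label{as:diffuse}
For some $V\geq1$, there are at most $Vn$ customers, and $w_{ij}(p_0)\leq V/n$ for all $i,j$.
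\end{assumption}

\begin{theorem}\label{thm:one}
Under Assumptions \ref{as:beta} and \ref{as:diffuse}, a single season with any treatment fraction $q\in(0,1)$ gives
\[
\big|\E[\hG_q]-GTE\big|\leq C(V,\beta)\,\delta,\qquad
\Var\big(\hG_q\big)\leq\frac{96(1+V^2)e^{3V}}{\min(q,1-q)^2\,\delta^2n},
\]
where $C(V,\beta)$ depends only on $V$ and $\beta$.
\end{theorem}

The proof is in Appendix \ref{app:one}. The estimator is therefore consistent within one season whenever $\delta\to0$ and $\delta^2n\to\infty$. This holds at every market balance, and the market need not be in steady state.

In the model of \citet{JLLW}, a listing returns to the market after an exponential stay. To cover this, give each listing a Poisson clock whose rings end any current stay, and treat each interval between rings as a separate listing. Over a fixed horizon, conditional on the clocks, the arrivals and the consideration sets, the model is then a market in our sense. It satisfies Assumption \ref{as:diffuse} with a fixed $V$ unless the number of rings or arrivals is far above its mean. The experiment redraws the assignment at each ring, and the platform uses the known mean stay to simulate rings while a listing is vacant.

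Chains also explain the size of the bias found by \citet{JPW} in the homogeneous steady state. In their notation, $\lambda$ is the arrival rate, $s$ the available mass, $v$ the listing value and $\varepsilon$ the outside option. The LR estimate of the slope of demand is $\lambda sv'/(\varepsilon+sv+\lambda v)$, while the true slope is $\lambda sv'\varepsilon/((\varepsilon+sv)^2+\lambda v\varepsilon)$. Let $\alpha=\lambda v/(\varepsilon+sv+\lambda v)$ be the occupancy and $\gamma=sv/(\varepsilon+sv)$ the conversion rate. The ratio of the true slope to the estimate is
\[
\frac{1-\gamma}{1-\alpha\gamma}=\sum_{\ell\geq0}(\alpha\gamma)^\ell(1-\gamma).
\]
This is the probability that a chain ends at the outside option, if each buyer has a second listing with probability $\gamma$ and that listing is later booked with probability $\alpha$. Our estimator reads this correction from the data, separately for each listing.

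\section{Conclusion and Future Work}\label{sec:conclusion}

We have determined, up to logarithmic factors, how long it takes to learn the sign of a small price change in a market with unknown substitution. With bookings alone, nothing improves substantially on a switchback in the worst case. With second choices, the standard listing-side experiment can be made exactly unbiased, and a bounded number of seasons is enough.

Three questions remain. First, Theorem \ref{thm:lower} is informative when $\delta\log n$ is small, and its markets have sharply defined preferences that violate Assumption \ref{as:diffuse}. It does not exclude good booking-based designs for narrower classes, or for platforms whose covariates already reveal who substitutes for what. We have also made no attempt to optimize constants. Second, we do not know whether some design with second choices is consistent within one season under Assumption \ref{as:beta} alone. Third, we assume that second choices are reported accurately and that each customer books one listing. Noisy reports and multi-night stays are natural next steps toward use in the field.

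\begin{thebibliography}{99}\small

\bibitem[Arkhangelsky and Rutgers(2025)]{AR} Arkhangelsky, D. and Rutgers, W. (2025). Evaluating local policies in centralized markets. arXiv:2510.20032.

\bibitem[Bajari et~al.(2023)]{Bajari} Bajari, P., Burdick, B., Imbens, G.~W., Masoero, L., McQueen, J., Richardson, T., and Rosen, I.~M. (2023). Experimental design in marketplaces. \emph{Statistical Science}, 38(3).

\bibitem[Basse and Airoldi(2018)]{BA} Basse, G.~W. and Airoldi, E.~M. (2018). Limitations of design-based causal inference and A/B testing under arbitrary and network interference. \emph{Sociological Methodology}, 48(1).

\bibitem[Bengtsson and Engstr\"om(2026)]{BE} Bengtsson, N. and Engstr\"om, P. (2026). The cascade identity: 2SLS as a policy parameter in capacity-constrained settings. arXiv:2603.21917.

\bibitem[Berry et~al.(2004)]{BLP} Berry, S., Levinsohn, J., and Pakes, A. (2004). Differentiated products demand systems from a combination of micro and macro data: The new car market. \emph{Journal of Political Economy}, 112(1).

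\bibitem[Blum et~al.(1997)]{BRR} Blum, Y., Roth, A.~E., and Rothblum, U.~G. (1997). Vacancy chains and equilibration in senior-level labor markets. \emph{Journal of Economic Theory}, 76(2).

\bibitem[Bojinov et~al.(2023)]{Bojinov} Bojinov, I., Simchi-Levi, D., and Zhao, J. (2023). Design and analysis of switchback experiments. \emph{Management Science}, 69(7).

\bibitem[Boucheron et~al.(2013)]{BLM} Boucheron, S., Lugosi, G., and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Bright et~al.(2022)]{BDL} Bright, I., Delarue, A., and Lobel, I. (2022). Reducing marketplace interference bias via shadow prices. arXiv:2205.02274.

\bibitem[Chaum(1981)]{Chaum} Chaum, D. (1981). Untraceable electronic mail, return addresses, and digital pseudonyms. \emph{Communications of the ACM}, 24(2).

\bibitem[Chawla and Syrgkanis(2026)]{CS} Chawla, S. and Syrgkanis, V. (2026). The double diagonal estimator: Reducing bias in two-sided marketplace experiments. arXiv:2610.41294.

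\bibitem[Conlon and Mortimer(2021)]{CM} Conlon, C. and Mortimer, J.~H. (2021). Empirical properties of diversion ratios. \emph{RAND Journal of Economics}, 52(4).

\bibitem[Delarue and Lobel(2026)]{DL} Delarue, A. and Lobel, I. (2026). Minimax-optimal static estimators under interference. arXiv:2611.02048.

\bibitem[Farias et~al.(2022)]{Farias} Farias, V.~F., Li, A.~A., Peng, T., and Zheng, A. (2022). Markovian interference in experiments. \emph{Advances in Neural Information Processing Systems}, 35.

\bibitem[Gill and Levit(1995)]{GL} Gill, R.~D. and Levit, B.~Y. (1995). Applications of the van Trees inequality: A Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1.

\bibitem[Holtz et~al.(2025)]{Holtz} Holtz, D., Lobel, F., Lobel, R., Liskovich, I., and Aral, S. (2025). Reducing interference bias in online marketplace experiments using cluster randomization: Evidence from a pricing meta-experiment on Airbnb. \emph{Management Science}, 71(1).

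\bibitem[Hu et~al.(2022)]{HLW} Hu, Y., Li, S., and Wager, S. (2022). Average direct and indirect causal effects under interference. \emph{Biometrika}, 109(4).

\bibitem[Johari et~al.(2022)]{JLLW} Johari, R., Li, H., Liskovich, I., and Weintraub, G.~Y. (2022). Experimental design in two-sided platforms: An analysis of bias. \emph{Management Science}, 68(10).

\bibitem[Johari and Murthy(2026)]{JM} Johari, R. and Murthy, A. (2026). One-sided randomization in two-sided platform experiments: Which side should be randomized? arXiv:2611.16406.

\bibitem[Johari et~al.(2023)]{JPW} Johari, R., Page, O.~B., and Weintraub, G.~Y. (2023). Price experimentation and interference. arXiv:2310.17165, revised version.

\bibitem[Kandiros et~al.(2026)]{KHS} Kandiros, V., Harshaw, C., and S\"avje, F. (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.

\bibitem[Liu et~al.(2020)]{Liu} Liu, M., Mao, J., and Kang, K. (2020). Trustworthy online marketplace experimentation with budget-split design. arXiv:2012.08724.

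\bibitem[Mahajan and van Ryzin(2001)]{MvR} Mahajan, S. and van Ryzin, G. (2001). Stocking retail assortments under dynamic consumer substitution. \emph{Operations Research}, 49(3).

\bibitem[Munro(2025)]{Munro} Munro, E. (2025). Causal inference under interference through designed markets. arXiv:2504.07217.

\bibitem[Munro et~al.(2021)]{MKW} Munro, E., Kuang, X., and Wager, S. (2021). Treatment effects in market equilibrium. arXiv:2109.11647.

\bibitem[Owen(1972)]{Owen} Owen, G. (1972). Multilinear extensions of games. \emph{Management Science}, 18(5).

\bibitem[Shen et~al.(2026)]{Shen} Shen, Y., Yan, Y., Li, W., and Zhu, C. (2026). The price of isolation: Estimating the ecosystem cost of symmetric two-sided A/B testing. arXiv:2608.04432.

\bibitem[Tardos(2008)]{Tardos} Tardos, G. (2008). Optimal probabilistic fingerprint codes. \emph{Journal of the ACM}, 55(2).

\bibitem[Wolpert and Tumer(2001)]{WT} Wolpert, D.~H. and Tumer, K. (2001). Optimal payoff functions for members of collectives. \emph{Advances in Complex Systems}, 4.

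\bibitem[Yu et~al.(2022)]{Yu} Yu, C.~L., Airoldi, E.~M., Borgs, C., and Chayes, J.~T. (2022). Estimating total treatment effect in randomized experiments with unknown network structure. arXiv:2205.12803.

\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

For each $\theta\in\{0,1\}$ we construct a random market whose $GTE$ has a sign determined by $\theta$. We then show that bookings reveal almost nothing about $\theta$, even to a platform that knows the construction. By taking $C$ large, we may assume that $\delta\log n$ is below any given absolute constant. (Otherwise the probability bound is vacuous, and any market that sells out at both prices with high probability will do.) Since $\delta\geq10/\sqrt n$, this also makes $n$ as large as we need.

\subsection{Construction}

Let $N$ be an even integer in $[0.8n,0.9n]$, and put
\[
g=\lceil2\delta N\rceil,\qquad L=\lceil6\log n\rceil,\qquad K=\frac{n}{1000(L+1)},\qquad K_\ell=\lceil0.9^\ell K\rceil.
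\]
There are $N$ \emph{front} listings and $L+1$ \emph{tiers} of further listings. Tier $0$ has $g$ listings, and tier $\ell$ has $2K_\ell$ more than tier $\ell-1$. The tiers contain at most $(L+1)(g+18K+2L)\leq0.1n$ listings. We pad the total to $n$ with listings that nobody wants.

Let $\phi(p)=e^{-8(p-p_0)}$, and let $H$ be a large number chosen below. Every weight is a constant multiple of $\phi$, so Assumption \ref{as:beta} holds. Weights not specified are zero. Each listing in a tier carries a hidden \emph{label} in $\{0,1\}$, and all labels in tier $0$ equal $\theta$. We use the probability density
\[
\nu(\xi)=4\cos^2(2\pi\xi)\quad\text{on }[1/4,3/4].
\]
It vanishes at both endpoints and satisfies $\int(\nu')^2/\nu=16\pi^2$. Customers arrive in waves.

\emph{Wave $0$.} First come $N$ customers, one for each front listing, with weight $\phi$ on it. Next come $N/2$ customers with weight $H\phi$ on every front listing. Last come $g$ \emph{collectors}, one for each listing in tier $0$. A collector has weight $H^2\phi$ on every front listing and $H\phi$ on her own listing in tier $0$.

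\emph{Wave $\ell$, for $1\leq\ell\leq L$.} There is one \emph{relay} customer for each listing in tier $\ell-1$, and there are $K_\ell$ \emph{loners}. They arrive in uniformly random order. They are given distinct, uniformly random \emph{targets} in tier $\ell$, and each has weight $H\phi$ on her target. The relay of listing $j$ also has weight $H^2\phi$ on $j$. The $K_\ell$ listings of tier $\ell$ that are not targets are \emph{spares}.

The target of the relay of $j$ inherits the label of $j$. For the other labels, draw $\xi_\ell$ and $\xi'_\ell$ independently from $\nu$. The loners' targets get independent Bernoulli$(\xi_\ell)$ labels, and the spares get independent Bernoulli$(\xi'_\ell)$ labels. These draws are independent across waves.

\emph{Wave $L+1$.} There is one customer for each listing in tier $L$, in a fixed order. Her weight on that listing is $H\phi$ if its label is $1$, and zero otherwise.

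\subsection{The Sign of the Effect}

Fix a realization of the market and a common price in $\{p_0,p_1\}$, and let $H\to\infty$. The relays partition the tiers into paths, each with a constant label and each ending in tier $L$. If the first listing of a path is taken by a collector or a loner, every relay on the path takes her target, and the whole path is booked. Otherwise every relay takes her own listing, and the last listing of the path is booked if and only if the label is $1$.

Let $U$ be the number of front listings left by the first $N$ customers. Then $(U-N/2)_+$ front listings remain for the collectors. Each collector who takes one leaves her listing in tier $0$ free, and this leads to an unbooked listing exactly when $\theta=0$. The total number of bookings is therefore
\[
B-(U-N/2-\theta g)_+,
\]
where $B\in[N,n]$ does not depend on the price or on $U$.

The variable $U$ is binomial, so $\E|U-\E U|\leq\sqrt n/2\leq\delta n/20$. Its mean is $N/2$ at $p_0$ and $N/2+\Delta$ at $p_1$, where $\Delta=(N/2)\tanh(4\delta)$. Since $\delta$ is small, $1.99\,\delta N\leq\Delta\leq g$. In the limit we obtain
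\begin{align*}
\theta=1:\quad&\delta n\,GTE\geq(1+\delta)(B-\delta n/20)-B\geq0.7\,\delta n,\\
\theta=0:\quad&\delta n\,GTE\leq(1+\delta)(B-\Delta)-(B-\delta n/20)\leq-0.54\,\delta n.
\end{align*}
There are finitely many realizations of the market. We can thus fix a finite $H$ for which every realization has $GTE\geq1/2$ if $\theta=1$, and $GTE\leq-1/2$ if $\theta=0$. The rest of the proof holds for any $H$.

\subsection{A Contraction Lemma}

For nonnegative measures on a finite set, define
\[
d^2(P,P')=\frac12\sum_\omega\frac{(P(\omega)-P'(\omega))^2}{P(\omega)+P'(\omega)},\qquad\text{with }0/0=0.
\]
The function $d^2$ is jointly convex and homogeneous of degree one. For probability measures, $h\leq d\leq1$, where $h$ is the Hellinger metric, $h^2=\frac12\sum(\sqrt P-\sqrt{P'})^2$.

Let $R$ be a finite set and let $(P_x)_{x\in\{0,1\}^R}$ be probability measures. Draw $\xi$ from $\nu$, and let $X$ have independent Bernoulli$(\xi)$ coordinates. For $u\in R$ and $y\in\{0,1\}$, let $P^{u,y}$ be the average of $P_X$ after $X_u$ is overwritten by $y$. For $A\subseteq R$, let $P_A^y=|R|^{-1}\sum_{u\in A}P^{u,y}$.

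\begin{lemma}\label{lem:mask}
(i) $d(P_R^1,P_R^0)\leq10/|R|$.

(ii) If $d(P_x,P_{x'})\leq a$ whenever $x$ and $x'$ differ in one coordinate, then $d(P_A^1,P_A^0)\leq\frac56a+10/|R|$ for every $A\subseteq R$.
\end{lemma}

\begin{proof}
Let $\bar P_\xi=\E[P_X\mid\xi]$ and $\bar P=\E[P_X]$. Put $D_u=P^{u,1}-P^{u,0}$ and $S_u=P^{u,1}+P^{u,0}$. Because $\xi\in[1/4,3/4]$, we have $S_u/4\leq\bar P\leq3S_u/4$ pointwise. Write $\|D\|^2=\sum_\omega D^2/\bar P$. If $|A|\geq2|R|/3$, then
\begin{equation}\label{eq:large}
d^2(P_A^1,P_A^0)=\frac1{2|R|}\sum_\omega\frac{(\sum_{u\in A}D_u)^2}{\sum_{u\in A}S_u}
\leq\frac{9}{16|R|^2}\Big\|\sum_{u\in A}D_u\Big\|^2 .
\end{equation}
Differentiating $\bar P_\xi$ coordinate by coordinate and integrating by parts gives
\[
\sum_{u\in R}D_u=\int\nu(\xi)\,\frac{d\bar P_\xi}{d\xi}\,d\xi=-\int\nu'(\xi)\bar P_\xi\,d\xi .
\]
By Cauchy--Schwarz, the square of the right side is pointwise at most $\bar P\int(\nu'^2/\nu)\bar P_\xi\,d\xi$. Hence $\|\sum_{u\in R}D_u\|\leq4\pi$. With \eqref{eq:large} and $3\pi<10$, this proves (i).

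For (ii), convexity gives $d(P^{u,1},P^{u,0})\leq a$ for each $u$. If $|A|<2|R|/3$, convexity and homogeneity give $d^2(P_A^1,P_A^0)\leq\frac23a^2\leq(\frac56a)^2$. Otherwise, note that $\|D_u\|^2\leq4\sum_\omega D_u^2/S_u\leq8a^2$. Write the sum over $A$ as the sum over $R$ minus the sum over $R\setminus A$. Then \eqref{eq:large} gives
\[
d(P_A^1,P_A^0)\leq\frac3{4|R|}\Big(4\pi+\frac{|R|}3\sqrt8\,a\Big)=\frac{3\pi}{|R|}+\frac a{\sqrt2}. \qedhere
\]
\end{proof}

\subsection{The Influence of One Label}

Condition on the platform's seed, so that its rule is deterministic. Consider the moment just after wave $\ell$, for $0\leq\ell\leq L$. Later customers want only listings in tiers $\ell,\dots,L$, and the tiers after $\ell$ are untouched. So the law of the remaining bookings of the season is determined by three things: the set of unbooked listings in tier $\ell$, the rule that the platform follows from now on, and the labels of tier $\ell$.

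Let $a_\ell$ be the supremum of the distance $d$ between two such laws when the set and the rule are the same, and the labels differ only at one \emph{unbooked} listing. The supremum is over all sets, rules and labelings. Define $b_\ell$ in the same way for a \emph{booked} listing. Clearly $a_L\leq1$ and $b_L=0$.

\begin{lemma}\label{lem:rec}
For $1\leq\ell\leq L$, we have $b_{\ell-1}\leq10/K_\ell$ and $a_{\ell-1}\leq\frac56a_\ell+10/K_\ell+b_\ell$.
\end{lemma}

\begin{proof}
Let $j$ be the listing of tier $\ell-1$ at which the labels differ, and let $u$ be the target of its relay. Attach three independent Gumbel shocks to each arrival position in wave $\ell$: one for the outside option, one for the target, and one for a relay's own listing. The shocks and the random draws of wave $\ell$ have the same law under both labelings. By convexity, it suffices to bound $d$ after conditioning on part of them. In each case below, we leave $u$ uniform on a known set $R$ of size $K_\ell+1$. The other labels in $R$ are then distributed as in Lemma \ref{lem:mask}, and the labels outside $R$ are fixed.

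\emph{Suppose that $j$ is booked.} Then its relay behaves exactly like a loner. Condition on all the randomness of the wave except for two things: which of the $K_\ell+1$ positions held by this relay and the loners is hers, and the loners' labels together with $\xi_\ell$. Let $R$ be the set of targets of these positions. The bookings in wave $\ell$ are now fixed, and hence so are the unbooked set and the platform's later rule. The two laws of the later bookings are $P_R^1$ and $P_R^0$, so Lemma \ref{lem:mask}(i) gives the first claim.

\emph{Suppose that $j$ is unbooked.} Let $R$ consist of $u$ and the spares. Condition on all the randomness of the wave, including the set $R$, except for two things: which element of $R$ is $u$, and the spares' labels together with $\xi'_\ell$. No other customer in the wave wants a listing in $R$. So the bookings before the relay arrives are fixed, and hence so are her menu and its prices. Let $Q$ be the set of listings in $R$ that she would book if that listing were her target.

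If $u\notin Q$, she takes the better of the outside option and $j$ (if shown), regardless of $u$. The bookings of the whole wave are then the same for all such $u$, and all of $R$ stays unbooked. On this branch the two measures are $P_{R\setminus Q}^1$ and $P_{R\setminus Q}^0$, for a family $(P_x)$ that satisfies the hypothesis of Lemma \ref{lem:mask}(ii) with $a=a_\ell$.

Each $u\in Q$ gives a branch of its own, of probability $1/|R|$, because the platform sees her book $u$. On that branch the labels of tier $\ell$ differ only at the booked listing $u$. By convexity, the branch contributes at most $b_\ell^2/|R|$ to $d^2$.

The branches are disjoint, so $d^2\leq(\frac56a_\ell+10/K_\ell)^2+b_\ell^2$. This gives the second claim.
\end{proof}

\subsection{Completing the Proof}

By Lemma \ref{lem:rec} and $b_L=0$, we have $10/K_\ell+b_\ell\leq22/(0.9^\ell K)$ for $1\leq\ell\leq L$. Since $(5/6)^L\leq1/n$, iterating the lemma gives
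\[
\max(a_0,b_0)\leq\Big(\frac56\Big)^L+\frac{22}K\sum_{\ell\geq1}\Big(\frac56\Big)^{\ell-1}0.9^{-\ell}\leq\frac{331}K .
\]
The bookings in wave $0$ have the same law for both values of $\theta$. Condition on them, and change the $g$ labels of tier $0$ one at a time. By the triangle inequality for $h$, the laws of a season's bookings under $\theta=0$ and $\theta=1$ are within Hellinger distance $\kappa:=331g/K=O(\delta\log n)$. This holds for every rule, and we may assume $\kappa\leq1$.

Now draw the $T$ markets independently, with a common $\theta$. Given any history of earlier seasons, the affinity $\sum\sqrt{PP'}=1-h^2$ of the next season is at least $1-\kappa^2$. Summing over the seasons from last to first, the affinity of the whole experiment is at least $(1-\kappa^2)^T\geq1-T\kappa^2$. Total variation distance is at most $\sqrt2\,h$, so here it is at most $\kappa\sqrt{2T}$.

If $\theta$ is a fair bit, every estimator therefore has $\hG\cdot GTE\leq0$ with probability at least $(1-\kappa\sqrt{2T})/2$. This remains true after averaging over the seed. The probability is an average over sequences of markets, each with $|GTE|\geq1/2$, so at least one sequence attains the bound. \qed

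\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

The seasons are independent, so it suffices to treat $T=1$.

\subsection{A Poisson Representation}\label{app:poisson}

Give customer $i$ an independent deadline $\tau_i\sim\mathrm{Exp}(1)$. Given the deadlines, place an independent Poisson process of rate $w_{ij}(p_0)$ on $[0,\tau_i]$ for each pair $(i,j)$. Mark each of its points independently as \emph{fragile}, with probability
\[
1-w_{ij}(p_1)/w_{ij}(p_0)\leq\eta:=\beta\delta .
\]
Treating listing $j$ deletes its fragile points. Customer $i$ ranks the listings by their first surviving points, and she prefers the outside option to any listing with no surviving point.

Minus the logarithm of an exponential variable of rate $w$ is $\log w$ plus a standard Gumbel variable. So, for every assignment, this construction gives the bookings and second choices their correct joint law. We may therefore use it to compute the moments of $\hG_q$. Lemma \ref{lem:chain} still applies, since it uses only the rankings.

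\subsection{Bounding the Cross Terms}

Fix $j\neq k$. Applying $\E[\psi_jF]=\E[\partial_jF]$ twice gives
\[
\E[\psi_j\psi_kM_jM_k]=\E[\partial_j\partial_k(M_jM_k)].
\]
Condition on the other assignments, and write $(a,b)$ for the values of $(z_j,z_k)$. We also allow the value $*$, meaning that the listing is absent. By Lemma \ref{lem:chain},
\[
M_j=\Pi(a,b)-\Pi(*,b),\qquad M_k=\Pi(a,b)-\Pi(a,*).
\]
Let $A_j$ be the event that the bookings under $(0,b)$ and $(1,b)$ differ for some $b\in\{0,1,*\}$. Define $A_k$ symmetrically. We claim that
\begin{equation}\label{eq:piv}
\Prob(A_j)\leq3\eta,\qquad\Prob(A_k)\leq3\eta,\qquad\Prob(A_j\cap A_k)\leq18\eta^2 .
\end{equation}

To see this, condition on the unmarked points, and order them first by customer and then by position. A run of the market scans the points in this order. It makes a booking at each surviving point whose customer and listing are both still free. Fix $b$, and let $\sigma$ be the index of the point at which $j$ is booked in the run $(0,b)$, with $\sigma=\infty$ if there is none. Deleting points at which no booking occurs changes nothing. So the runs $(0,b)$ and $(1,b)$ can differ only if $\sigma<\infty$ and point $\sigma$ is fragile.

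Since $j$ is untreated in the run $(0,b)$, the event $\{\sigma=t\}$ depends only on the marks before $t$. Thus point $\sigma$ exists and is fragile with probability at most $\eta$. Define $\sigma'$ in the same way for $k$ in a run $(a,0)$. Then
\[
\Prob(\sigma<\sigma'<\infty,\text{ both fragile})\leq\eta\sum_t\Prob(\sigma<t,\ \sigma\text{ fragile},\ \sigma'=t)\leq\eta^2 .
\]
The same holds with the order reversed, and the two points cannot coincide because they belong to different listings. Union bounds over $a$ and $b$ prove \eqref{eq:piv}.

We now bound $|\partial_j\partial_k(M_jM_k)|$. It is always at most $16$. Outside $A_j$, changing $a$ alters only the margin of $j$, so $|\partial_jM_j|\leq\delta$ and $|\partial_jM_k|\leq\delta$. Then $|\partial_j(M_jM_k)|\leq4\delta$, and the mixed difference is at most $8\delta$. The same is true outside $A_k$. Outside both events, $M_j$ and $M_k$ are affine in $(a,b)\in\{0,1\}^2$ with slopes in $[-\delta,\delta]$, so the mixed difference of their product is at most $2\delta^2$. With \eqref{eq:piv}, we obtain
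\[
\E|\partial_j\partial_k(M_jM_k)|\leq2\delta^2+8\delta\cdot6\eta+16\cdot18\eta^2=2(1+12\beta)^2\delta^2 .
\]

\subsection{Completing the Proof}

Each diagonal term satisfies $\E[\psi_j^2M_j^2]\leq4/(q(1-q))$. For fixed $q$ we therefore have
\[
\E\big[\hG_q^{\,2}\big]\leq\frac4{q(1-q)\,\delta^2n}+2(1+12\beta)^2 .
\]
Multiply by $\pi^2q(1-q)$ and average over the arcsine law, under which $\E[q(1-q)]=1/8$. This shows that the second moment of $\hG^*$, and hence its variance, is at most the stated bound. Finally, the factor $\pi\sqrt{q(1-q)}$ cancels the density of $q$, so $\E[\hG^*]=\int_0^1\E[\hG_q]\,dq=GTE$ by Proposition \ref{pr:mean}. \qed

\section{Proof of Theorem \ref{thm:one}}\label{app:one}

\subsection{The Trees Are Small}

\begin{lemma}\label{lem:trees}
Under Assumptions \ref{as:beta} and \ref{as:diffuse}, $\E\sum_j|\cT_j|^2\leq6e^{3V}n$ for every assignment.
\end{lemma}

\begin{proof}
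Condition on all the bookings. This constrains each customer's shocks separately, so the second choices remain independent. Given her first choice, a logit customer's second choice is a logit draw from the rest of her menu. It equals any given listing with probability at most $V/n$.

Order the listings by booking time, with the unbooked ones last, so that all arrows point forward. Fix $k$, and reveal the arrows of the listings before $k$ in reverse order. Let $D$ count the listings found so far whose chain contains $k$, starting from $D=1$. At each step, $D$ increases by one with probability at most $DV/n$. So the expectation of $D(D+1)(D+2)$ grows by a factor of at most $1+3V/n$, and the final count $D_k$ has $\E[D_k^3]\leq6e^{3V}$. The sum $\sum_j|\cT_j|^2$ equals the sum of the cubes of the tree sizes, which is at most $\sum_kD_k^3$.
\end{proof}

\subsection{Variance}

We use the Efron--Stein inequality in the following form \citep[Theorem 3.1]{BLM}. If $F$ is a square-integrable function of independent blocks, and $F_b$ is any square-integrable function that does not depend on block $b$, then $\Var(F)\leq\sum_b\E(F-F_b)^2$.

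Take $F=\sum_j\psi_jM_j$, and let the blocks be the assignments $Z_k$ and the shock vectors of the individual customers. Put $\bar\psi=1/\min(q,1-q)$.

For the block $Z_k$, let $F_b$ be the same sum in the market without listing $k$. Lemma \ref{lem:chain} gives $|F-F_b|\leq4\bar\psi|\cT_k|$. By Lemma \ref{lem:trees}, these blocks contribute at most $96\bar\psi^2e^{3V}n$ in total.

For customer $i$, let $F_b$ be the same sum in the market without her, and let $\cT'_j$ denote the trees of that market. If she books nothing, then $F=F_b$. If she books $j$, the other customers experience a withdrawal of $j$, so $|F-F_b|\leq4\bar\psi|\cT'_j|$ by Lemma \ref{lem:chain}. Given all other blocks, she books $j$ with probability at most $V/n$. By Lemma \ref{lem:trees}, she contributes at most $96\bar\psi^2e^{3V}V$.

There are at most $Vn$ customers, so $\Var(F)\leq96\bar\psi^2(1+V^2)e^{3V}n$. Dividing by $(\delta n)^2$ gives the variance bound.

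\subsection{Bias}

Here $C$ denotes constants that depend only on $V$ and $\beta$. Put $t=1/(6V^2)$. Since $|\partial_j\Pi|=|\partial_jM_j|\leq4$, the bias is always at most $8/\delta$. We may therefore assume $8\beta\delta\leq t$.

Let $\bar\Pi(z)=\E[\Pi(z)]$. By Proposition \ref{pr:mean}, the bias is at most $\sup_u|f''(u)|/(\delta n)$. Moreover, $f''(u)$ is the average of $\sum_{j\neq k}\partial_j\partial_k\bar\Pi(z)$ over Bernoulli$(u)$ assignments. So it suffices to prove that, for every $z$,
\begin{equation}\label{eq:hess}
\sum_{j\neq k}|\partial_j\partial_k\bar\Pi(z)|\leq C\delta^2n .
\end{equation}

Fix $z$, and consider the surviving points of Appendix \ref{app:poisson}. Given the deadlines, they form independent Poisson processes with rates $w_{ij}(p_{z_j})$. Let $N_{ij}$ count the surviving points of the pair $(i,j)$. The likelihood ratio of the points of listing $j$ at price $p_a$, relative to price $p_{z_j}$, is
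\[
\Lambda_j^a=\prod_{i:\,w_{ij}(p_0)>0}\left(\frac{w_{ij}(p_a)}{w_{ij}(p_{z_j})}\right)^{N_{ij}}\exp\big(-\tau_i[w_{ij}(p_a)-w_{ij}(p_{z_j})]\big).
\]
By Assumption \ref{as:beta}, $|\log\Lambda_j^a|\leq\beta\delta G_j$, where $G_j=\sum_i(N_{ij}+\tau_iw_{ij}(p_0))$. One of $\Lambda_j^0$ and $\Lambda_j^1$ equals one, so
\[
X_j:=|\Lambda_j^1-\Lambda_j^0|+\delta\Lambda_j^1\leq\delta(1+\beta G_j)e^{\beta\delta G_j}.
\]
Since $\sum_iw_{ij}(p_0)\leq V^2$ and $t+e^t-1\leq3t$, we have
\[
\E[e^{tG_j}]\leq\prod_i\big(1-3t\,w_{ij}(p_0)\big)^{-1}\leq2 .
\]
Because $4\beta\delta\leq t/2$, it follows that $\E[X_j^4]\leq C\delta^4$.

For $j\neq k$ and $a,b\in\{0,1\}$, let $I^{ab}=\Pi-\Pi^{-j}-\Pi^{-k}+\Pi^{-j,-k}$. Here all four runs use the surviving points, and listings $j$ and $k$ earn the margins $1+a\delta$ and $1+b\delta$. By a change of measure, $\E[\Lambda_j^a\Lambda_k^bI^{ab}]$ is the expectation of the same expression when $(z_j,z_k)=(a,b)$. Only its first term depends on both $a$ and $b$, so
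\[
\partial_j\partial_k\bar\Pi(z)=\E\sum_{a,b}(-1)^{a+b}\Lambda_j^a\Lambda_k^bI^{ab}.
\]
We can write $I^{ab}=I^{00}+a\delta J+b\delta J'$ with $|J|,|J'|\leq1$. By Lemma \ref{lem:chain}, $|I^{00}|\leq4$, and all four $I^{ab}$ vanish unless $k\in\cT_j$. The sum inside the expectation equals
\[
(\Lambda_j^1-\Lambda_j^0)(\Lambda_k^1-\Lambda_k^0)I^{00}+\delta\Lambda_j^1(\Lambda_k^1-\Lambda_k^0)J+\delta\Lambda_k^1(\Lambda_j^1-\Lambda_j^0)J',
\]
which is at most $4X_jX_k\mathbf 1\{k\in\cT_j\}$ in absolute value. Using $2X_jX_k\leq X_j^2+X_k^2$, Cauchy--Schwarz and Lemma \ref{lem:trees}, we conclude that
\[
\sum_{j\neq k}|\partial_j\partial_k\bar\Pi(z)|\leq4\,\E\sum_jX_j^2|\cT_j|
\leq4\Big(\E\sum_jX_j^4\Big)^{1/2}\Big(\E\sum_j|\cT_j|^2\Big)^{1/2}\leq C\delta^2n .
\]
This proves \eqref{eq:hess} and the theorem. \qed

\end{document}
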